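# Noise-shifted onset and exact statistics of phase wall emission in nonreciprocal chains and lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

In nonreciprocally coupled arrays of bistable elements, noise amplified near the upstream boundary can feed a permanent stream of phase walls. The onset of this regime has been placed at the absolute-convective threshold of the noiseless system, with a wall number that vanishes linearly there. Here, we solve this transition for the overdamped Frenkel-Kontorova model in the limit of weak noise intensity $\Gamma$. We prove that emission starts inside the absolutely unstable region, at a distance from the threshold proportional to $[\log(1/\Gamma)+3\log\log(1/\Gamma)]^{-2}$. In wide lattices, the coefficient $3$ becomes $9/2$. Above the onset, the chain transports the sign of an explicit Gaussian process. The emission rate follows a scaling function with no adjustable parameter. This function is nonzero at the deterministic threshold and crosses over from the exponent $1/2$ to the exponent $3/4$.

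## Introduction

An unstable medium with a preferred direction can amplify perturbations while sweeping them away. If the instability is convective, fluctuations are needed to sustain a structure [1]. If it is absolute, a front settles at a healing length from the inlet, which diverges as the inverse square root of the distance to threshold [2]. The noisy crossover between these regimes has been explored in Ginzburg-Landau equations [3,4]. In particular, the simulations of Ref. [4] show that noise alters the healing length even on the absolutely unstable side.

Nonreciprocal Frenkel-Kontorova chains display both regimes [5]. Pinto-Ramos, Alfaro-Bittner, Rojas, and Clerc [6] mapped their phase diagram with noise. They associated the boundary between the homogeneous state (Region I) and the random emission of walls (Region II) with the deterministic threshold $\alpha_c$ of the nonreciprocity $\alpha$. Their simulations gave a characteristic wavenumber linear in $\alpha-\alpha_c$. They explained it by a scaling argument in which the number of created walls is proportional to $(\alpha-\alpha_c)\log(1/\Gamma)$. The displacement of the boundary by noise and the statistics of the walls were not determined.

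Logarithmic shifts are known in a different problem, the slowing of a free pulled front by population noise. Brunet and Derrida [7] obtained that shift from a sine-shaped leading edge between two effective boundaries. A correction with coefficient $3$ in front of a double logarithm was predicted in Ref. [8], and related rigorous results appear in Refs. [9,10]. We borrow this picture of the leading edge, although here the noise is additive, the front is pinned, and the question is whether its sign reverses. The idea that a bistable field follows the sign of a Gaussian field goes back to Ref. [11]. It was proved for the Allen-Cahn equation with small random initial data in Ref. [12].

In this work, we locate the boundary between Regions I and II at weak noise, in chains and in lattices. For chains, we also obtain the law of the emitted pattern and its emission rate. The results concern the full nonlinear stochastic equations and are proved in the Appendix.

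## Theoretical description

We take the model of Ref. [6], in units where the on-site force has unit amplitude:

$$
d\theta_i=\big[\sin\theta_i+b(\theta_{i+1}-\theta_i)-a(\theta_i-\theta_{i-1})\big]dt+\sqrt\Gamma\,dW_i,\qquad 1\le i\le N. \tag{1}
$$

Here $a=D+\alpha$ and $b=D-\alpha$, where $D$ is the reciprocal coupling. The $W_i$ are independent Brownian motions, and the boundary conditions are $\theta_0=0$ and $\theta_{N+1}=\theta_N$. We fix $D>1/2$, the range in which Regions I and II meet. Define

$$
g=\sqrt{ab},\qquad \kappa=\tfrac12\log(a/b),\qquad \delta=2D-1-2g .
$$

With $\theta_i=e^{\kappa i}z_i$, the linearization about $\theta=0$ becomes $\dot z=g\Delta z-\delta z$, where $\Delta$ is the discrete Laplacian. The deterministic threshold is $\delta=0$. There,

$$
\alpha_c=\sqrt{D-\tfrac14},\qquad g_c=D-\tfrac12,\qquad \kappa_c=\log\frac{2\alpha_c+1}{2\alpha_c-1}.
$$

Since $\alpha_c<D$, both $a$ and $b$ are positive near the threshold. We denote by $v$ the velocity of a noiseless wall between $\pi$ and $-\pi$ at $\alpha_c$. It is positive (see Appendix A).

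The noise introduces a length and a shifted threshold,

$$
\ell=\frac{\log(1/\Gamma)+3\log\log(1/\Gamma)}{2\kappa_c},\qquad
\alpha_\Gamma=\alpha_c-\frac{\pi^2g_c^2}{2\alpha_c\ell^2}. \tag{2}
$$

The distances to the two thresholds are measured by

$$
\mu=\frac{2\alpha_c\ell^2}{g_c^2}(\alpha-\alpha_c),\qquad
\lambda=\frac{2\alpha_c}{g_c}(\alpha-\alpha_\Gamma)=\frac{g_c(\mu+\pi^2)}{\ell^2},\qquad
r=\ell(\mu+\pi^2). \tag{3}
$$

Throughout, $\Gamma\to0$ while $\mu$ tends to a finite limit $\mu_0$, and $\ell^4\le N\le1/\Gamma$. "With high probability" means with probability tending to one. Walls are counted at the site $n_0=\lfloor\ell+\frac{3}{4\kappa_c}\log\ell\rfloor$, just past the boundary layer.

For $\mu>-\pi^2$, let $X_\mu$ be the centered stationary Gaussian process with unit variance and spectral density proportional to

$$
\prod_{m\ge1}\Big(1+\frac{\Omega^2}{\gamma_m^2}\Big)^{-1},\qquad \gamma_m=\frac{\mu+\pi^2m^2}{\mu+\pi^2}. \tag{4}
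$$

For $\mu=-\pi^2$ only the first factor is kept, which gives the Ornstein-Uhlenbeck process with covariance $e^{-|\tau|}$.

## Results

### Onset of emission in chains

**Theorem 1.**

*(i) Let $r\to-\infty$ and $\theta_i(0)=\pi$ for $i\ge1$. There is $c>0$ such that $\theta_i(t)\to\pi$ in probability, uniformly in $\ell\le i\le N$ and $0\le t\le\ell^3\exp(e^{c|r|})$.*

*(ii) Let $r\to+\infty$. Take any initial state in $[-\pi,\pi]^N$ and any time $\ell^5\le t_0\le1/\Gamma$. There is a process $X$, built from the noise and distributed as $X_{\mu_0}$, with the following property. For every $A,\epsilon>0$, with high probability,*

$$
\big|\theta_n(t_0+\tau/\lambda)-\pi\,\mathrm{sgn}\,X(\tau-\lambda n/v)\big|\le\epsilon \tag{5}
$$

*for all $|\tau|\le A$ and $n_0\le n\le A/\lambda$ such that $|X(\tau-\lambda n/v)|\ge\epsilon$.*

*(iii) In the setting of (ii), let $\mu_0>-\pi^2$. Count the passages of $\theta_{n_0}$ between $\theta\le-\pi/2$ and $\theta\ge\pi/2$ during $[t_0,t_0+A/\lambda]$. With high probability, this count equals the number of zeros of $X$ in $[0,A]$.*

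Parts (i) and (ii) place the transition at $\alpha_\Gamma$, up to $O(\ell^{-3})$. Changing the coefficient $3$ in Eq. (2) would move $\alpha_\Gamma$ by an amount of order $\ell^{-3}\log\ell$, so this coefficient is exact. Walls are therefore emitted in a strip of parameters where the state $\theta=0$ is absolutely unstable.

The mechanism can be summarized informally. Once the factor $\sqrt\Gamma e^{\kappa i}$ is removed, the field diffuses and the noise acts mainly on the first few sites. Saturation acts as an absorbing boundary near $i=\ell$, and the slowest mode of this cavity decays at the rate $\lambda$. The noise gives this mode a slope of order $\ell^{-3}\lambda^{-1/2}$ at the absorbing boundary. Moving that boundary by one site changes $\lambda$ by an amount of order $\ell^{-3}$, so the slope at onset is of order $\ell^{-3/2}$. The saturation condition $\sqrt\Gamma e^{\kappa\ell}\ell^{-3/2}\sim1$ then gives Eq. (2).

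### Emission rate and critical exponents

By part (iii) and Rice's formula [13], the limiting emission process has the mean rate

$$
\nu=\frac{g_c}{\ell^2}R(\mu),\qquad
R(\mu)=\frac1\pi\left[\frac{\int\Omega^2|F(\mu+\mathrm i\Omega)|^2d\Omega}{\int|F(\mu+\mathrm i\Omega)|^2d\Omega}\right]^{1/2},\qquad
F(z)=\frac{\sqrt z}{\sinh\sqrt z}. \tag{6}
$$

By part (ii), the domains seen downstream have mean length $v/\nu$. The function $R$ does not depend on the couplings, and it satisfies (see Appendix E)

$$
R(\mu)\sim c_0\sqrt{\mu+\pi^2}\quad(\mu\downarrow-\pi^2),\qquad
R(0)\approx4.64,\qquad
R(\mu)\sim\frac{\sqrt2}{\pi}\mu^{3/4}\quad(\mu\to\infty). \tag{7}
$$

Thus, the rate starts as $(\alpha-\alpha_\Gamma)^{1/2}/\ell$, is about $4.64\,g_c/\ell^2$ at $\alpha_c$, and then crosses over to $(\alpha-\alpha_c)^{3/4}/\sqrt\ell$. These power laws are limits of the scaling function, taken after $\Gamma\to0$. At weak noise, they replace the wall-number estimate of Ref. [6], which vanishes at $\alpha_c$ and increases as the noise is reduced.

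A linear law does hold for a different observable. If $r\to\infty$ and $\mu_0=-\pi^2$, Eq. (5) and the arcsine formula for Gaussian signs give

$$
\big\langle\mathrm{sgn}\,\theta_n(t_0)\,\mathrm{sgn}\,\theta_{n'}(t_0)\big\rangle=\frac2\pi\arcsin e^{-\lambda|n-n'|/v}+o(1)
$$

for $n_0\le n,n'\le A/\lambda$. The inverse correlation length $\lambda/v$ is linear in $\alpha-\alpha_\Gamma$. Near the onset, the correlation length and the mean domain length therefore have different exponents, $1$ and $1/2$.

### Lattices

Add to Eq. (1) the transversal coupling $D_\perp(\theta_{i,j+1}-2\theta_{ij}+\theta_{i,j-1})$, with $D_\perp>0$ and independent noise at each site. The transversal direction is periodic, and its width $N_\perp$ lies between $\ell^2$ and a fixed power of $\ell$. Replace the coefficient $3$ in Eq. (2) by $9/2$, and define all other quantities from this new $\ell$.

**Theorem 2.**

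*(i) Let $r/\log\log\ell\to-\infty$ and $\theta_{ij}(0)=\pi$ for $i\ge1$. Then $\theta_{ij}(t)\to\pi$ in probability, uniformly in $i\ge\ell$, in $j$, and in $t$ up to any fixed power of $\ell$.*

*(ii) Let $r\to+\infty$ and $\mu_0=-\pi^2$, with the initial state and $t_0$ as in Theorem 1(ii). Put $j=\lfloor x\sqrt{D_\perp/\lambda}\rfloor$. As a function of $x$, $\theta_{n_0j}(t_0)$ converges in finite-dimensional distributions to $\pi\,\mathrm{sgn}\,X_{-\pi^2}(x)$.*

Transversal averaging reduces the slope at onset from $\ell^{-3/2}$ to $\ell^{-9/4}$, which accounts for the new coefficient. The planar reduction used in Ref. [6] thus gives the same leading shift as the lattice, but not the same correction.

## Conclusion

At weak noise, the transition from the homogeneous state to noise-sustained phase walls occurs at $\alpha_\Gamma<\alpha_c$, with a double-logarithmic correction that distinguishes chains from lattices. In chains, the lifetime of the homogeneous state below the onset grows at least doubly exponentially with $|r|$. Above it, the pattern forgets the initial state and its statistics are explicit.

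The results are asymptotic in $\log(1/\Gamma)$, and we do not claim quantitative accuracy at the value $\sqrt\Gamma=0.1$ used in much of Ref. [6]. The count of walls is exact at the exit of the boundary layer, while farther downstream the pattern is resolved on the scale $v/\lambda$. The inner window of bounded $r$ and Regions III and IV of Ref. [6] are not treated.

## Appendix

Below, $C$ and $c$ are positive constants independent of $\Gamma$, and $\asymp$ denotes equality up to such constants. We use $\delta=g\mu/\ell^2+O(\ell^{-4})$ and $\kappa=\kappa_c+O(\ell^{-2})$.

### A. Comparison estimates and transport of walls

Let $d\zeta_i=-\zeta_i\,dt+\sqrt\Gamma\,dW_i$ with $\zeta_i(0)=0$. Let $\mathcal G$ be the event that $|\zeta_i(t)|\le\Gamma^{1/4}$ for all $i$ and all $t\le\exp(\Gamma^{-1/3})$. On each unit time interval, this bound fails at a given site with probability at most $Ce^{-c/\sqrt\Gamma}$. Hence $\mathbb P(\mathcal G)\to1$.

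On $\mathcal G$, the field $\vartheta=\theta-\zeta$ solves the noiseless chain with an extra force bounded by $\sigma=C\Gamma^{1/4}$, and $|\theta-\vartheta|\le\sigma$. The comparison principle holds because $a,b>0$. The constant barriers $\pm(\pi+2\sigma)$ give $|\vartheta|\le\pi+2\sigma$, and so $|\theta|\le4$.

**Lemma 1.** *Consider the sites $M,\dots,M+\Lambda$ and the times $[t-T,t]$, with $T\le\ell^2$. Let $\vartheta^-$ and $\vartheta^+$ be a subsolution and a supersolution of the noiseless chain at the interior sites, up to forces of size $\sigma$, with values in $[-4,4]$. Suppose that $\vartheta^-_M-\vartheta^+_M\le E$ at all these times, with $E\ge0$. Then, for $0<k<\Lambda$,*

$$
(\vartheta^--\vartheta^+)_{M+k}(t)\le Ce^{\kappa k}\Big[E\,\frac{\Lambda-k}{\Lambda}+e^{-\kappa\Lambda}+\sigma T+\Lambda e^{-gT/\Lambda^2}\Big].
$$

*Proof.* Let $z_k$ be the positive part of $e^{-\kappa k}(\vartheta^--\vartheta^+)_{M+k}$. Since $\cos\le1$, it satisfies $\dot z\le g\Delta z-\delta z+2\sigma$. The term $\delta z$ costs a factor $e^{|\delta|T}\le C$. With $s$ the elapsed time, the remaining inequality has the supersolution

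$$
E\,\frac{\Lambda-k}{\Lambda}+8e^{-\kappa\Lambda}+2\sigma s+8\Lambda\sin(\pi k/\Lambda)\,e^{-gs/\Lambda^2},
$$

which dominates the initial and boundary values. ∎

For fixed $\eta,\epsilon\in(0,\pi/2)$, define the ramp

$$
\phi_k=\min\{\eta+\varrho k,\ \pi-\epsilon\},\qquad \varrho=\frac{\min(\sin\eta,\sin\epsilon)}{2(D+\alpha_c)}. \tag{8}
$$

It is nondecreasing, and $\sin\phi_k-a\varrho\ge c$. It is therefore a strict stationary subsolution for $k\ge1$, including at a free end.

**Lemma 2.** *Given $\eta,\epsilon\in(0,\pi/2)$, there are $K$ and $T$ such that the following holds on $\mathcal G$, for small $\Gamma$ and $M\le N/2$. If $\vartheta_M\ge\eta$ during $[t-T,t]$, then $\vartheta_{M+K}(t)\ge\pi-2\epsilon$.*

*Proof.* Choose $K$ with $\phi_K=\pi-\epsilon$. Apply Lemma 1 to $\phi$ and $\vartheta$ with $E=0$. Take $\Lambda$ large, then $T$ large, then $\Gamma$ small. ∎

We use the following theorem of Mallet-Paret [14]. A homogeneous lattice equation with positive neighbor couplings and a smooth, nondegenerate bistable force has a monotone front joining its stable states, with a unique velocity. If that velocity is nonzero, the profile is $C^1$ and its derivative never vanishes.

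At $\alpha=\alpha_c$, write this front as $P(i-vt)$, with $P(\mp\infty)=\pm\pi$. If $v\le0$, some site stays above $\pi/4$ for all $t\le0$. Lemma 2 also holds for the noiseless infinite chain, so the same is then true of sites arbitrarily far downstream. This contradicts $P(+\infty)=-\pi$. Hence $v>0$ and $P'<0$.

**Lemma 3.** *For small $\epsilon>0$, there are $\epsilon'>0$ and $K$ such that the following holds on $\mathcal G$, for small $\Gamma$ and $M\le2\ell$. If $\vartheta_M\ge\pi-\epsilon'$ during $[t_1,t_2]$, then $\vartheta_n(t)\ge\pi-\epsilon$ whenever $n\ge M$, $t-t_1\le\ell^3$, and*

$$
t_1+\frac{n-M+K}{v-\epsilon}\le t\le t_2+\frac{n-M-K}{v+\epsilon}.
$$

*Proof.* We follow the construction of Fife and McLeod [15]. Insert $P(i-(v-\epsilon)t)-\epsilon'$ in the noiseless equation at $\alpha_c$. The time derivative minus the right-hand side equals

$$
\epsilon P'+\sin P-\sin(P-\epsilon').
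$$

Where $|P|\ge3\pi/4$, the difference of sines is at most $-\epsilon'/2$. Elsewhere, $P'\le-c$. The whole expression is thus at most $-\epsilon'/2$ for small $\epsilon'<\epsilon$. The same holds for $-P(i-(v+\epsilon)t)-\epsilon'$.

This margin absorbs the force $\sigma$ and the difference $\alpha-\alpha_c$. It also absorbs a $C^1$-small cutoff of $P$, so we may assume that $P=\pm\pi$ outside some interval $[-K_0,K_0]$. Set

$$
\xi_1=i-M+K_0-(v-\epsilon)(t-t_1),\qquad \xi_2=i-M-K_0-(v+\epsilon)(t-t_2),
$$

and consider $\min\{P(\xi_1),-P(\xi_2)\}-\epsilon'$. As long as $\xi_2-\xi_1\ge2K_0+2$, this function agrees near each site with one of the two subsolutions. It lies below $\vartheta$ at $t=t_1$ and at $i=M$, and it is constant near $i=N$.

Take $K=2K_0+1$. At the stated $(n,t)$ we have $\xi_1\le-K_0-1$ and $\xi_2\ge K_0+1$. The barrier equals $\pi-\epsilon'$ there. Since $\xi_2-\xi_1$ decreases in time, the separation condition held at all earlier times. ∎

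By oddness, Lemmas 2 and 3 also hold with the signs reversed.

### B. Gaussian field in the boundary layer

Put $w_i=\sqrt\Gamma e^{\kappa i}$ and $u_i=\theta_i/w_i$. For $i\le2\ell$ we have $w_i\asymp\ell^{3/2}e^{\kappa(i-\ell)}$, and

$$
du_i=\big[(g\Delta-\delta)u_i-h_i(u_i)\big]dt+e^{-\kappa i}dW_i,\qquad h_i(u)=u-\frac{\sin(w_iu)}{w_i}. \tag{9}
$$

The function $h_i$ is increasing, and $|h_i(u)|\le w_i^2|u|^3$.

Take an integer $p\asymp\ell$. With zero boundary values at $0$ and $p$, the operator $g\Delta-\delta$ has the modes $\sin(\pi mi/p)$ and the decay rates $\lambda_m=2g[1-\cos(\pi m/p)]+\delta$. In both applications below,

$$
\lambda_2\ge cp^{-2},\qquad cp^{-3}\le\beta:=|\lambda_1|\le Cp^{-2}.
$$

Let $G_t(i,k)$ be the heat kernel of this operator, with $\lambda_1$ replaced by $\beta$:

$$
G_t(i,k)=\frac2p\,e^{-\beta t}\sin\frac{\pi i}p\sin\frac{\pi k}p+G_t^\perp(i,k),\qquad
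G^\perp_t(i,k)=\frac2p\sum_{m=2}^{p-1}e^{-\lambda_mt}\sin\frac{\pi mi}p\sin\frac{\pi mk}p .
$$

Extend the $W_k$ to negative times, and define

$$
y_i(t)=\sum_{k=1}^{p-1}e^{-\kappa k}\int_{-\infty}^tG_{t-s}(i,k)\,dW_k(s),\qquad S=p^{-3}\beta^{-1/2}.
$$

The field $y$ is stationary. We write its first mode as $Y(t)\sin(\pi i/p)$, and we denote by $\bar y$ the contribution of the sources $k\le p/4$.

For $k\le p/4$, $d\le p/2$, and $n=0,1,2$, we claim that

$$
|\partial_t^nG^\perp_t(p-d,k)|\le Ckd\,p^{-3-2n}e^{-ct/p^2}. \tag{10}
$$

For $t\ge p^2$, this follows from the mode sum and $|\sin x|\le|x|$. For $t\le p^2$, the first mode obeys the same bound and $|\delta|t\le C$. It then suffices to bound the Dirichlet kernel $H_t$ of $g\Delta$. Its Fourier transform in time is the Green function

$$
\hat H(\Omega)=\frac{\sinh(qk)\sinh(qd)}{g\sinh q\,\sinh(qp)},\qquad 2g(\cosh q-1)=\mathrm i\Omega. \tag{11}
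$$

With $x=\mathrm{Re}\,q\ge0$, one has $|q|\le2x$ and $|\Omega|=2g\sinh x\tanh x$. Using $|\sinh(qk)|\le|q|ke^{xk}$ and $|\sinh(qp)|\ge\sinh(xp)$, we obtain $|\hat H|\le C(kd/p)e^{-px/5}$. Therefore

$$
\int|\Omega|^n|\hat H|\,d\Omega\le C\,\frac{kd}{p}\int_0^\infty x^{2n+1}e^{(n+1)x-px/5}\,dx\le Ckd\,p^{-3-2n},
$$

which proves Eq. (10).

We need two facts about Gaussian processes. First, if $Z(t)=\int_{-\infty}^tf(t-s)\,dW(s)$, its Itô differential and Doob's inequality give

$$
\mathbb E\sup_{[0,T]}|Z|\le\|f\|_2+T\|f'\|_2+2\sqrt T\,|f(0)|. \tag{12}
$$

Second, the Borell-TIS inequality [13] gives $\mathbb P(\sup|Z|>x\,\mathbb E\sup|Z|)\le Ce^{-cx^2}$ for a continuous centered Gaussian process. In particular, every moment of the supremum is controlled by the first.

**Lemma 4.** *On a time window of length $1/\beta$,*

$$
\mathbb E\sup|Y|\le CpS,\qquad \mathbb E\sup|y_{p-d}|\le CSe^{\kappa d/4}\quad(1\le d<p).
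$$

*Proof.* $Y$ is an Ornstein-Uhlenbeck process with rate $\beta$ and standard deviation of order $pS$. Equation (12) gives the first bound, so the first mode contributes at most $CSd$ to the second.

Let $d\le p/2$. By Eqs. (10) and (12), the higher modes of $\bar y_{p-d}$ contribute at most $Cdp^{-2}$ on a window of length $p^2$. We need $O(1/(\beta p^2))$ such windows. Summing fourth moments over them bounds the total by

$$
Cdp^{-2}(\beta p^2)^{-1/4}=CSd\,(\beta p^2)^{1/4}. \tag{13}
$$

For the remaining terms, use $|G_t|+|\partial_tG_t|\le Ce^{-c\beta t}$. By Eq. (12), source $k$ contributes at most $Cp^{9/2}e^{-\kappa k}$. Hence $y-\bar y$ is exponentially small in $p$. For $d>p/2$, the total $Cp^{9/2}$ is less than $Se^{\kappa d/4}$. ∎

**Lemma 5.** *Suppose that $p/\ell\to1$ and $\lambda_1/\lambda\to1$, with $\lambda>0$. There are $c_*\asymp1$ and a copy $X$ of $X_{\mu_0}$ such that, for any $1\le d=o(p)$,*

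$$
\frac{y_{p-d}(t_0+\tau/\lambda)}{c_*Sd}-X(\tau)\to0
$$

*in probability, uniformly on bounded intervals. If $\mu_0>-\pi^2$, the same holds for $\bar y$ together with its first derivative in $\tau$.*

*Proof.* Let $\mu_0>-\pi^2$. For fixed $k$ and $\tau>0$, the mode sum gives

$$
\frac{p^3}{kd}\,G_{\tau/\lambda}(p-d,k)\to f(\tau)=2\pi^2\sum_{m\ge1}(-1)^{m+1}m^2e^{-\gamma_m\tau},
$$

together with two derivatives. Equation (10) supplies the uniform bound $Ce^{-c\tau}$, so the convergence holds in $L^2$. The kernels and their first derivatives vanish at $\tau=0$, because the sites $p-d$ and $k$ are far apart.

Put $\varsigma^2=\sum_{k\le p/4}k^2e^{-2\kappa k}$ and $c_*=\varsigma\|f\|_2$, and define

$$
B(s)=\frac{\sqrt\lambda}{\varsigma}\sum_{k\le p/4}ke^{-\kappa k}\big[W_k(t_0+s/\lambda)-W_k(t_0)\big],\qquad
X(\tau)=\frac1{\|f\|_2}\int_{-\infty}^\tau f(\tau-s)\,dB(s).
$$

Then $B$ is a Brownian motion. Equation (12), applied to the difference of the kernels and to its derivative, gives the convergence.

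Passing to the limit in Eq. (11) shows that $2\pi^2\sum(-1)^{m+1}m^2e^{-\pi^2m^2s}$ has the Laplace transform $F(z)=\prod_m(1+z/\pi^2m^2)^{-1}$. Hence $X$ has the spectrum (4).

If $\mu_0=-\pi^2$, then $\beta p^2\to0$, and Eq. (13) makes the higher modes negligible. The argument above applies to the first mode, with $f(\tau)=2\pi^2e^{-\tau}$. ∎

### C. Emission above the onset

Let $r\to+\infty$, and choose $p=\lfloor\ell+(\log r)/2\kappa\rfloor$. Then

$$
\lambda_1=g\,\frac{r+O(\log r)}{\ell^3}\sim\lambda,\qquad w_pS\asymp1 .
$$

In this case, $y$ solves Eq. (9) without $h_i$ and with $y_p=0$. We first show that, on any window $I=[t_0-A/\lambda,\,t_0+A/\lambda]$,

$$
\mathbb E\Big[\mathbf 1_{\mathcal G}\sup_I|u_{p-d}-y_{p-d}|\Big]\le CS\,(1+d/r), \tag{14}
$$

where $C$ may depend on $A$ but not on $d$.

Put $z=u-y$. Since $h_i$ is increasing, $-\mathrm{sgn}(z_i)\,h_i(y_i+z_i)\le|h_i(y_i)|$. On $\mathcal G$ we therefore have $|z|\le Z$, where

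$$
\dot Z_i=(g\Delta-\delta)Z_i+w_i^2|y_i|^3,\qquad Z_0=0,\qquad Z_p=4/w_p\le CS,
$$

and $Z(0)=|z(0)|$. The initial data have mean size at most $e^{C\ell}$. They are damped by a factor $e^{-c\ell^2}$ before the window begins, so they are negligible.

Define $\chi_i=\sinh(\kappa i)/\sinh(\kappa p)$. It satisfies

$$
(g\Delta-\delta)\chi=\chi,\qquad \chi_{p-d}\asymp e^{-\kappa d}. \tag{15}
$$

By Lemma 4, on every translate of $I$,

$$
\mathbb E\sup w_{p-d}^2|y_{p-d}|^3\le CS^{-2}e^{-2\kappa d}\,S^3e^{3\kappa d/4}\le CS\chi_{p-d}.
$$

Let $\psi$ solve $(g\Delta-\delta)\psi=0$ with $\psi_0=0$ and $\psi_p=1$. The stationary response to the source $\chi$ is $\psi-\chi\le\psi$, and the response to a unit boundary value is $\psi$. The heat kernel is positive, so we may take the supremum and the expectation inside Duhamel's formula. This gives $\mathbb E\sup_IZ_i\le CS\psi_i$, up to the negligible initial term.

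If $\delta\ge0$, then $\psi\le1$. If $\delta<0$, define the deterministic healing length $L$ by

$$
\delta=-2g[1-\cos(\pi/L)]. \tag{16}
$$

Then $0<\lambda_1\le2\pi^2g(L-p)/p^3$, so $L-p\ge cr$. Since $\sin x/x$ decreases on $(0,\pi)$,

$$
\psi_{p-d}=\frac{\sin[\pi(L-p+d)/L]}{\sin[\pi(L-p)/L]}\le1+\frac d{L-p}.
$$

This proves Eq. (14).

*Proof of Theorem 1(ii).* Fix an arbitrarily small error probability. Equation (14), Lemma 5, and Markov's inequality provide a large fixed $d$ such that, outside that probability and for small $\Gamma$,

$$
\left|\frac{u_{p-d}(t_0+\tau/\lambda)}{c_*Sd}-X(\tau)\right|\le\frac\epsilon4
$$

on the required bounded interval of $\tau$. Now $w_{p-d}S\asymp e^{-\kappa d}$. Hence $\vartheta_{p-d}\ge\eta$ whenever $X\ge\epsilon/2$, with $\eta>0$ independent of $\Gamma$.

By continuity of $X$, we may also fix $\tau_1>0$ such that, outside a similarly small probability, $X(\tau')\ge\epsilon$ implies $X\ge\epsilon/2$ within $2\tau_1$ of $\tau'$. Choose the parameter of Lemma 3 below $\epsilon/2$, and so small that the uncertainty in the travel time over a distance $A/\lambda$ is less than $\tau_1/(2\lambda)$. Let $\epsilon'$ be the constant supplied by that lemma.

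Lemma 2 gives a site $M=p+O(1)$ at which $\vartheta_M\ge\pi-\epsilon'$ for $|\tau-\tau'|\le\tau_1$. We have $n_0-p\to\infty$ and $\lambda M\to0$. Lemma 3 then gives Eq. (5) at $\tau=\tau'+\lambda n/v$. Negative values of $X$ are treated symmetrically. ∎

*Proof of Theorem 1(iii).* The process $X$ is now smooth and has a Gaussian one-point density. Almost surely, its zeros in $[0,A]$ are simple, finite in number, and different from the endpoints (Bulinskaya's lemma [13]). Outside an arbitrarily small probability, we can surround them by disjoint intervals of fixed length on which $|X'|\ge c$. Part (ii) excludes passages outside these intervals and forces at least one in each. It remains to exclude passages in the wrong direction.

Consider an interval on which $X'\ge c$. Take $d=\lfloor\sqrt\ell\rfloor$ and $M=p-d$. With high probability, $\bar y_M$ increases on this interval by Lemma 5, and $|u_M-\bar y_M|\le S\log\ell$ by Eq. (14).

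For times $t<t'$ corresponding to the middle half of the interval, apply Lemma 1 to $\vartheta^-=\vartheta(\cdot)$ and $\vartheta^+=\vartheta(\cdot+t'-t)$, with

$$
k=n_0-M,\qquad \Lambda=k+\lceil\log\ell\rceil,\qquad T=\ell^{7/4},\qquad E=2w_MS\log\ell+2\sigma .
$$

Here $r\asymp\ell$, so $e^{\kappa k}w_MS=w_{n_0}S\asymp\ell^{1/4}$. The first term in Lemma 1 is then $O(\ell^{-1/4}\log^2\ell)$. The other three are at most

$$
C\ell^{-\kappa},\qquad e^{C\sqrt\ell-c\ell},\qquad e^{C\sqrt\ell-c\ell^{3/4}}.
$$

Hence $\theta_{n_0}(t)\le\theta_{n_0}(t')+o(1)$, uniformly in $t<t'$, and no downward passage occurs there. Part (ii) covers the outer quarters of the interval. Intervals with $X'\le-c$ are symmetric. ∎

### D. Persistence below the onset

We prove Theorem 1(i). Let $r\to-\infty$. The length $L$ of Eq. (16) equals $\pi\ell/\sqrt{-\mu}+o(1)$, so $L\asymp\ell$ and $\ell-L\ge c|r|$. Choose $p=\lceil L\rceil+1$. Then $\lambda_1=-\beta$ with $\beta\asymp\ell^{-3}$, and $S\asymp\ell^{-3/2}$.

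Put $s=\epsilon_0/w_p$, where the small constant $\epsilon_0$ is fixed below. Then

$$
s/S\asymp e^{\kappa(\ell-p)}\ge e^{c|r|}.
$$

Let $\mathcal E$ be the event that, up to time $T$,

$$
|Y|\le\frac{ps}{2\pi},\qquad |y_{p-d}|\le\frac s4\,e^{\kappa(d-1)/3}\quad(1\le d<p).
$$

Lemma 4 and the Gaussian tail bound give

$$
\mathbb P(\mathcal E^c)\le C(1+\beta T)\sum_{d\ge0}\exp\big[-c(s/S)^2e^{\kappa d/6}\big].
$$

This tends to zero for $T=\ell^3\exp(e^{c'|r|})$ with $c'$ small. Since $|r|\le C\ell$, we may also choose $c'$ so that $T$ is within the horizon of $\mathcal G$.

Because the first rate of $y$ was reversed, $z=u-y$ now obeys

$$
\dot z_i=(g\Delta-\delta)z_i+2\beta Y\sin(\pi i/p)-h_i(y_i+z_i).
$$

Consider the barrier

$$
V_i=\frac{ps}\pi\sin\frac{\pi i}p+\epsilon_1s\chi_i,\qquad \epsilon_1=\frac{e^{-\kappa_c}}8 .
$$

By Eq. (15), the right-hand side evaluated at $z=V$ is

$$
\beta\Big(\frac{ps}\pi+2Y\Big)\sin\frac{\pi i}p+\epsilon_1s\chi_i-h_i(y_i+V_i).
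$$

On $\mathcal E$, the first term is nonnegative. Moreover, $|y_{p-d}+V_{p-d}|\le Cse^{\kappa d/3}$, which gives $|h_i(y_i+V_i)|\le C\epsilon_0^2s\chi_i$. For small $\epsilon_0$, $V$ is thus a subsolution. It also lies below $z(0)$, because $u_{p-d}(0)=\pi se^{\kappa d}/\epsilon_0$.

Put $\eta=2\epsilon_0\epsilon_1$, and work on $\mathcal E\cap\mathcal G$. As long as $\theta_p\ge\eta/2$, we have $z_p\ge V_p$, and hence $z\ge V$ on $[0,p]$. In particular, $u_{p-1}\ge s/2$, so $\vartheta_{p-1}\ge\eta$.

Comparison with the ramp (8) then gives $\vartheta_{p-1+k}\ge\phi_k$ at every downstream site. This implies $\theta_p\ge\eta-\sigma>\eta/2$, so by continuity the condition on $\theta_p$ never fails before $T$. Finally, $\ell-p\to\infty$. The ramp has therefore reached $\pi-\epsilon$ at all $i\ge\ell$, for any fixed $\epsilon$. ∎

### E. Limits of the scaling function

Up to a constant, the weight in Eq. (6) is

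$$
\prod_{m\ge1}\Big[1+\frac{\Omega^2}{(\mu+\pi^2m^2)^2}\Big]^{-1}.
$$

As $\mu\downarrow-\pi^2$, its integral is asymptotic to $\pi(\mu+\pi^2)$. Dominated convergence in the second moment then gives the first limit in Eq. (7), with

$$
c_0^2=\frac1\pi\int_{-\infty}^{\infty}\prod_{m\ge2}\Big[1+\frac{x^2}{(m^2-1)^2}\Big]^{-1}dx .
$$

As $\mu\to\infty$, one has $\sum_m(\mu+\pi^2m^2)^{-2}\sim\frac14\mu^{-3/2}$. With $\Omega=\mu^{3/4}x$, the weight tends to $e^{-x^2/4}$. Expanding the product to second order bounds it by $(1+cx^4)^{-1}$. The second moment is therefore asymptotic to $2\mu^{3/2}$, which gives the last limit.

At $\mu=0$, the covariance of $X$ is proportional to $\sum_m(-1)^{m+1}m^3e^{-m^2|\tau|}/\sinh(\pi m)$, and $\lambda=\pi^2g_c/\ell^2$. Thus

$$
R(0)^2=-\pi^2\,\frac{\sum_m(-1)^{m+1}m^7/\sinh\pi m}{\sum_m(-1)^{m+1}m^3/\sinh\pi m}\approx\pi^2\,\frac{0.13245}{0.06066}.
$$

### F. Extension to lattices

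We prove Theorem 2. The event $\mathcal G$, the comparison principle, and the ramp carry over, and now $w_i\asymp\ell^{9/4}e^{\kappa(i-\ell)}$. In the definition of $y$, multiply $G_t$ by the transversal heat kernel $\Theta_t(j-j')$ and sum over $j'$. With norms taken over $j$, Parseval's identity gives

$$
\|\Theta_t\|^2\le C(1+t)^{-1/2}+N_\perp^{-1},\qquad
\|\partial_t\Theta_t\|^2+\|\Theta_t(\cdot+1)-\Theta_t\|^2\le C(1+t)^{-3/2}.
$$

Redefine $S=p^{-3}\beta^{-1/4}$, and note that $N_\perp\sqrt\beta\to\infty$. For $d\le p/2$, Eq. (10) shows that $\bar y_{p-d,j}$ has standard deviation at most $CSd$. Its higher modes contribute at most $CSd(\beta p^2)^{1/4}$.

By Eq. (12), the mean oscillation of $\bar y_{p-d,j}$ over a unit square in $(j,t)$ is at most $Cdp^{-3}$. Call a square of side $O(\log^5\ell)$ a cell. The mean oscillation over a cell is then $O(dp^{-3}\log^{10}\ell)=o(Sd)$. The same estimates apply to $Y_j$, with $p$ in place of $d$, and the remaining terms are bounded as before. Hence Lemma 4 holds with cells in place of time windows.

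For part (i), take $p$, $s$, and $V$ as in Appendix D. Now $S\asymp\ell^{-9/4}$, so again $s/S\ge ce^{c|r|}$. Impose the bounds defining $\mathcal E$ at every $j$. They fail with probability at most $CN_\perp T\exp(-ce^{c|r|})$, which tends to zero when $T$ is a power of $\ell$. The barriers $V$ and $\phi$ do not depend on $j$. The argument of Appendix D therefore applies, with $\min_j\theta_{pj}$ in place of $\theta_p$.

For part (ii), choose $p=\lfloor\ell+(\log r)/4\kappa\rfloor$. Again $\beta\sim\lambda$ and $w_pS\asymp1$. The kernel $\Theta_t$ is positive and has unit mass, so the proof of Eq. (14) gives the same bound over a cell.

Since $\beta p^2\to0$, the first mode dominates. For fixed $d$, the equal-time covariance of $y_{p-d,j}/(Sd)$ is asymptotically proportional to

$$
\sqrt\beta\int_0^\infty e^{-2\beta t}\,\Theta_{2t}(j-j')\,dt=\frac{1}{4\sqrt{D_\perp}}\,e^{-|j-j'|\sqrt{\beta/D_\perp}}+o(1).
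$$

This is the Ornstein-Uhlenbeck covariance in the variable $x$.

Fix finitely many values of $j$ and take $d$ large. Outside an arbitrarily small probability, throughout the cell centered at each $(j,t_0)$, the field $\vartheta_{p-d}$ has the sign of $y_{p-d,j}(t_0)$ and modulus at least a fixed $\eta>0$.

Compare $\vartheta$ with the ramp of that sign as in Lemma 1, taking $M=p-d$, $k=n_0-M\asymp\log\ell$, $\Lambda=2k$, and $T=\log^4\ell$. To control the lateral sides $|j'-j|=\lceil\log^5\ell\rceil$, add

$$
16\exp(2D_\perp s-\log^5\ell)\cosh(j'-j)
$$

to the supersolution in that lemma, with $s$ again the elapsed time. All error terms at the center tend to zero. Hence $\theta_{n_0j}(t_0)-\pi\,\mathrm{sgn}\,y_{p-d,j}(t_0)\to0$ outside the chosen probability, which completes the proof. ∎
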